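\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,esint,enumitem}
\usepackage[colorlinks=false]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Hd}{\mathcal{H}^{d-1}}
\newcommand{\Ho}{\mathcal{H}^{1}}
\newcommand{\err}{\mathfrak{m}}
\newcommand{\vol}{\mathsf{v}}
\DeclareMathOperator{\Dev}{Dev}
\DeclareMathOperator{\dv}{div}

\begin{document}

\title[The log-H\"older threshold in free-discontinuity problems]{Strong minimizers for free-discontinuity problems with $p(\cdot)$-growth: the log-H\"older threshold}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Free-discontinuity energies with $p(\cdot)$-growth are known to have strong minimizers when the log-H\"older constant of $p$ vanishes at small scales. It is proved that a small constant is enough, and that a finite one is not: in every dimension $d\ge2$ there are log-H\"older exponents for which the closure of the jump set of the unique weak minimizer has positive volume, and no strong minimizer exists. In the plane, for exponents close to $2$, the threshold is exactly $4\log(1+\sqrt2)$, and existence fails at the endpoint. The positive results also cover discontinuous exponents of small logarithmic mean oscillation, powers of arbitrary norms, and generalized Orlicz growth.
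\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Variational integrals whose density grows like $|\xi|^{p(x)}$ go back to the work of Zhikov on composite media. Their behaviour depends on the modulus of continuity $\omega$ of the exponent through the number
\[
\ell(p):=\limsup_{r\to0}\ \omega(r)\log\frac1r .
\]
The exponent is \emph{log-H\"older continuous} if $\ell(p)<\infty$, which rules out the Lavrentiev phenomenon \cite{Zh}. It is \emph{strongly} log-H\"older continuous if $\ell(p)=0$, and then Sobolev minimizers are H\"older continuous of every order below one \cite{AM}. In the Sobolev setting, small constants and conditions of integral type have also been studied, see \cite{DS,HLO,ABD}.

Here we couple such an integral with a surface energy. Let $\Omega\subset\R^d$ be open and bounded, $d\ge2$, and let $\alpha>0$, $q\ge1$, $g\in L^\infty(\Omega)$. The \emph{strong} problem is to minimize
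\[
\mathcal G(K,u):=\int_{\Omega\setminus K}f(x,\nabla u)\,dx+\alpha\int_{\Omega\setminus K}|u-g|^q\,dx+\Hd(K)
\]
over relatively closed sets $K\subset\Omega$ and $u\in W^{1,1}_{\rm loc}(\Omega\setminus K)$. The \emph{weak} problem is to minimize
\[
\mathcal F(u):=\int_{\Omega}f(x,\nabla u)\,dx+\alpha\int_{\Omega}|u-g|^q\,dx+\Hd(S_u)
\]
over $SBV(\Omega)$. A weak minimizer gives a strong one when $\Hd(\Omega\cap\overline{S_u}\setminus S_u)=0$, and this follows from a lower bound on the density of $S_u$.

De Giorgi, Carriero and Leaci \cite{DCL} carried out this program for the Mumford--Shah functional. Anisotropic densities with constant exponent were treated in \cite{FF,FMT}. Leone, Scilla, Solombrino and Verde \cite[Theorems 4.7 and 4.8]{LSSV} proved a density lower bound and strong existence for $f(x,\xi)=|\xi|^{p(x)}+h(x,\xi)$, with $h$ convex in $\xi$, assuming $\ell(p)=0$. In \cite{LSSV2} they dealt with generalized Orlicz densities $\varphi(x,|\xi|)$ under the vanishing oscillation condition (VA1), which for variable exponents again means $\ell(p)=0$. To our knowledge these are the most general results under non-standard growth. In both, the vanishing condition makes blow-up limits independent of $x$. It is natural to ask whether log-H\"older continuity alone suffices.

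\medskip
\noindent\emph{Description of our results.} The answer depends on the size of $\ell(p)$.

First, no vanishing is needed. Theorem \ref{thm:main} gives the density lower bound and strong existence for the densities of \cite{LSSV} when the log-H\"older constant is below a positive structural threshold, and for generalized Orlicz densities of small oscillation. It also applies to $H(\xi)^{p(x)}$, where $H$ is any norm, crystalline ones included, and only the logarithmic \emph{mean} oscillation of $p$ is small. Such an exponent may be discontinuous.

Second, log-H\"older continuity does not suffice. For every $d\ge2$ and $\bar p\in(1,\infty)$, Theorem \ref{thm:counter} provides log-H\"older exponents, uniformly close to $\bar p$, for which the strong problem with $f=|\xi|^{p(x)}$ and suitable $\alpha,g$ has no solution. The weak minimizer is unique and $\overline{S_u}$ has positive Lebesgue measure. Any $q\ge1$ is allowed.

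Third, for the planar Mumford--Shah exponent the two results meet. Let $d=2$, $f=|\xi|^{p(x)}$ and
\[
\ell_*:=4\log(1+\sqrt2)=3.525\ldots
\]
For each $\ell<\ell_*$, strong minimizers exist whenever $\ell(p)\le\ell$ and $p$ is close enough to $2$. For $\ell=\ell_*$ this is false. For other pairs $(d,\bar p)$ we show that the corresponding threshold is positive and finite, but we do not determine it.

The value $\ell_*$ has a simple explanation. In a ball of radius $r$, bulk and surface energy balance when $|\nabla u|\approx r^{-1/\bar p}$. On such gradients $|\xi|^{p(x)}$ acts like $a(x)|\xi|^{\bar p}$, with a rough weight satisfying $\sup a/\inf a\approx e^{\ell(p)/\bar p}$. Small cracks do not pay if the solutions of the weighted equation are H\"older continuous of order larger than $1-1/\bar p$. For $d=\bar p=2$, a theorem of Piccinini and Spagnolo \cite{PS} guarantees this when $e^{\ell(p)/2}<(1+\sqrt2)^2$.

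To make this rigorous we replace the blow-up by a direct comparison, based on Lipschitz truncation at the balancing level. The counterexample faces a further difficulty: on bounded gradients the effective weight is almost constant, so the singularity has to be built up slowly over many scales.

\medskip
\noindent\emph{Outline of the paper.} Section \ref{sec:prel} contains notation and the truncation lemma. Section \ref{sec:models} concerns the Sobolev problems used for comparison, and includes a gradient estimate that needs no uniform convexity. The positive results are proved in Section \ref{sec:strong}, and the counterexample is built in Section \ref{sec:counter}.

\section{Basic notation and preliminaries}\label{sec:prel}

We write $|E|$ for Lebesgue measure, $\vol_k$ for the volume of the unit ball of $\R^k$, and $B_r=B_r(0)$. The positive constants $c,C$ may change from line to line.

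\subsection{$SBV$ functions}
Our reference is \cite{AFP}. For $v\in SBV$ we have $Dv=\nabla v\,dx+[v]\nu\,\Hd\lfloor S_v$, where $S_v$ is the approximate discontinuity set, $\nu$ its normal and $[v]$ the jump. We use the Poincar\'e inequality of \cite[Theorem 3.1]{DCL} (see also \cite[Theorem 4.14]{AFP}) in the following form. Let $B$ be a ball of radius $\rho$, let $v\in SBV(B)$ with $\Hd(S_v)\le c(d)\rho^{d-1}$, and let $v_B$ be its median. Then a truncation $Tv$ of $v$ satisfies
\begin{equation}\label{eq:poinc}
|\{Tv\ne v\}|\le C(d)\,\Hd(S_v)^{\frac d{d-1}},\qquad \int_B|Tv-v_B|\le C(d)\rho\int_B|\nabla v| .
\end{equation}

\subsection{Lipschitz approximation}
The next lemma is a variant of the truncations of Acerbi--Fusco \cite{AF} and Ambrosio \cite{Amb}. We use medians in place of averages, so that the jump set enters with a power larger than one and the jump height does not enter at all.

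\begin{lemma}\label{lem:lip}
There is $C_0=C_0(d)\ge1$ such that, for $v\in SBV(B_1)$ and $\lambda>0$, some $C_0\lambda$-Lipschitz function $z\colon\R^d\to\R$ satisfies
\[
|\{z\ne v\}\cap B_{1/4}|\le\frac{C_0}\lambda\int_{\{|\nabla v|>\lambda\}}|\nabla v|+C_0\,\Hd(S_v)^{\frac d{d-1}} .
\]
\end{lemma}

\begin{proof}
Let $\eta=\eta(d)$ be small. Let $E$ be the set of Lebesgue points $x\in B_{1/4}$ of $v$ such that
\[
\fint_{B_\rho(x)}|\nabla v|\le2\lambda,\qquad \Hd(S_v\cap B_\rho(x))\le\eta\rho^{d-1}\qquad\text{for all }\rho\le\tfrac12 .
\]
By the weak type maximal inequality, the first condition fails on a set of measure at most $C\lambda^{-1}\int_{\{|\nabla v|>\lambda\}}|\nabla v|$. By Vitali's lemma, the set where the second fails is covered by balls of radii $5\rho_i$ with $\sum\rho_i^{d-1}\le\Hd(S_v)/\eta$, and $\sum\rho_i^d\le(\sum\rho_i^{d-1})^{d/(d-1)}$. So $|B_{1/4}\setminus E|$ obeys the required bound.

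For $B=B_\rho(x)$ with $x\in E$ and $\rho\le\frac12$, \eqref{eq:poinc} and Chebyshev's inequality give
\[
|\{|v-v_B|>C\lambda\rho\}\cap B|\le2^{-d-2}|B| .
\]
Hence, if two such balls have radii at most $\rho$ and their intersection contains a ball of radius $\rho/2$, their medians differ by at most $2C\lambda\rho$. Summing over concentric dyadic balls gives $|v(x)-v_{B_\rho(x)}|\le4C\lambda\rho$. For $x,x'\in E$ we take $\rho=|x-x'|$ and obtain $|v(x)-v(x')|\le10C\lambda|x-x'|$. Let $z$ be a Lipschitz extension of $v|_E$.
\end{proof}

\subsection{Free-discontinuity functionals}
Throughout, $f\colon\Omega\times\R^d\to[0,\infty)$ is a Carath\'eodory function such that, for some $p^->1$ and $L_0\ge1$,
\begin{equation}\label{eq:growth}
f(x,\xi)\ge L_0^{-1}|\xi|^{p^-}-L_0,\qquad f(x,0)\le L_0 .
\end{equation}
We set $F(u,A):=\int_Af(x,\nabla u)\,dx+\Hd(S_u\cap A)$ and, for a ball $B$,
\[
\Dev(u,B):=\sup\{F(u,B)-F(v,B):\ v\in SBV(B),\ \{v\neq u\}\Subset B\}.
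\]
A function $u\in SBV_{\rm loc}(\Omega)$ of locally finite energy is a \emph{$\kappa$-quasi-minimizer} if $\Dev(u,B_r(x))\le\kappa r^d$ whenever $B_r(x)\Subset\Omega$. Replacing $u$ by $0$ in a slightly smaller ball, we then get
\begin{equation}\label{eq:upper}
F(u,B_r(x))\le d\vol_d\,r^{d-1}+(\kappa+L_0\vol_d)r^d .
\end{equation}
For $B_r(x)\Subset\Omega$ and $t>0$ we use the rescaling
\begin{equation}\label{eq:scale}
f_{x,r,t}(y,\xi):=r f(x+ry,t\xi),\qquad v(y):=\frac{u(x+ry)}{tr},\qquad y\in B_1 .
\end{equation}
The energy and the deviation of $v$ in $B_\tau$, computed with $f_{x,r,t}$, are $r^{1-d}$ times those of $u$ in $B_{\tau r}(x)$.

\section{Sobolev minimizers of model energies}\label{sec:models}

A \emph{$W$-minimizer} in a ball $B$ is a function $w\in W^{1,1}(B)$ for which $\int_BW(y,\nabla w)\,dy$ is finite and minimal in $w+W^{1,1}_0(B)$.

\begin{definition}
Let $\gamma\in(1,2]$, $\Gamma\ge4$, $\beta>0$. A Carath\'eodory function $W\colon B_1\times\R^d\to[0,\infty)$ is a \emph{model} with constants $(\gamma,\Gamma,\beta)$ if, for all $y,y'\in B_1$:
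\begin{enumerate}[label=(M\arabic*)]
\item $W(y,\cdot)^{1/\gamma}$ is convex, $W(y,0)=0$ and $\Gamma^{-1}\le W(y,e_1)\le\Gamma$;
\item $W(y,\xi)\le\Gamma\,W(y',\xi')$ whenever $|\xi|\le2|\xi'|$;
\item every $W$-minimizer $w$ in $B_{1/8}$ satisfies, for $0<\tau\le\frac18$,
\[
\int_{B_\tau}W(\cdot,\nabla w)\le\Gamma\,\tau^{d-1+\beta}\int_{B_{1/8}}W(\cdot,\nabla w).
\]
\end{enumerate}
\end{definition}

By (M1) and (M2), the function $\Phi(t):=W(0,te_1)$ satisfies
\begin{equation}\label{eq:Phi}
\Gamma^{-1}\Phi(|\xi|)\le W(y,\xi)\le\Gamma\Phi(|\xi|),\quad \Phi(2t)\le\Gamma\Phi(t),\quad t^{-\gamma}\Phi(t)\text{ is nondecreasing}.
\end{equation}

When $W$ does not depend on $y$, (M3) turns out to be automatic. The proof combines Bochner's identity with the classical integration by parts that exploits the boundedness of $w$; compare \cite{BBLV} for orthotropic functionals. The point is that both steps involve only the derivative of the energy density along the stress, and (M1) gives ellipticity in exactly that direction.

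\begin{proposition}\label{prop:auto}
Let $W=W(\xi)$ satisfy \textup{(M1)} and \textup{(M2)}, and let $w$ be a $W$-minimizer in $B_R$. Then, for every $k\ge3$,
\[
\Big(\fint_{B_{R/2}}W(\nabla w)^k\Big)^{1/k}\le C(d,\gamma,\Gamma,k)\fint_{B_R}W(\nabla w).
\]
In particular $W$ is a model with constants $(\gamma,\Gamma',\frac12)$, where $\Gamma'=\Gamma'(d,\gamma,\Gamma)$.
\end{proposition}

\begin{proof}
The last assertion follows from H\"older's inequality with $k=2d$. For the first, we may take $R=1$ and $w$ nonconstant. Replacing $W$ by $W(t\,\cdot)/W(te_1)$ and $w$ by $w/t$, we may also assume $\fint_{B_1}W(\nabla w)=W(e_1)=1$. By \eqref{eq:Phi}, $w$ minimizes $\int\Phi(|\nabla w|)$ up to the factor $\Gamma^2$. The Poincar\'e inequality and De Giorgi's local boundedness theorem (see \cite{HHT} for Orlicz growth) then give $|w|\le C$ in $B_{7/8}$, after subtracting the mean.

\textbf{Step 1: regularization.} Let $B=B_{3/4}$ and let $z_j\to w$ be mollifications of $w$. With an even mollifier $\varrho_{\epsilon}$, put
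\[
W_j(\xi):=1+(W*\varrho_{\epsilon_j})(\xi)+\epsilon_j|\xi|^2\ \ge\ 1+W(\xi).
\]
If $\epsilon_j\to0$ fast enough, Jensen's inequality gives $\limsup_j\int_BW_j(\nabla z_j)\le\int_B(1+W(\nabla w))$. With $a:=1/\log_2\Gamma\le\frac12$ we have
\begin{equation}\label{eq:struct}
W_j\,D^2W_j\ge(1-\tfrac1\gamma)\,DW_j\otimes DW_j,\qquad |DW_j|\le CW_j^{1-a}.
\end{equation}
The first inequality says that $W_j^{1/\gamma}$ is convex, which follows from Minkowski's inequality. For the second, convexity and (M2) give $|DW(\xi)|\le CW(\xi)/|\xi|$ and $W(\xi)\le C|\xi|^{1/a}$ when $|\xi|\ge1$. Thus $|DW|\le C(1+W)^{1-a}$, and this bound passes to $W_j$ by concavity of $t^{1-a}$.

The datum $z_j$ satisfies the bounded slope condition on $\partial B$. Hence the $W_j$-minimizer $w_j$ with this datum is Lipschitz, and smooth in $B$ (see \cite{Giu}). Moreover $|w_j|\le C$ by the maximum principle. A subsequence converges weakly in $W^{1,\gamma}(B)$ to a function $\hat w$ with the same trace as $w$ and with $\int_BW(\nabla\hat w)\le\int_BW(\nabla w)$. Comparing with $(w+\hat w)/2$, and using (M1) and the strict convexity of $t^\gamma$, we find $W(\nabla\hat w)=W(\nabla w)$ a.e. Since $W^k$ is convex, it suffices to bound $\int_{B_{1/2}}W_j(\nabla w_j)^k$ uniformly in $j$.

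\textbf{Step 2: the estimate.} Write $e=W_j(\nabla w_j)\ge1$, $\sigma=DW_j(\nabla w_j)$ and $A=D^2W_j(\nabla w_j)$. Since $\dv\sigma=0$,
\[
X:=A\nabla e=(\sigma\cdot\nabla)\sigma=\dv(\sigma\otimes\sigma),\qquad \dv X=\operatorname{tr}\big((AD^2w_j)^2\big)\ge0 .
\]
Let $\chi\in C_c^\infty(B;[0,1])$ equal $1$ on $B_{1/2}$, and let $\zeta=\chi^N$ with an integer $N\ge2k/a$. Testing $\dv X\ge0$ with $\zeta e^{k-2}$ gives
\begin{align*}
(k-2)\int\zeta e^{k-3}A\nabla e\cdot\nabla e&\le-\int e^{k-2}X\cdot\nabla\zeta\\
&=\int e^{k-2}D^2\zeta\,\sigma\cdot\sigma+(k-2)\int e^{k-3}(\sigma\cdot\nabla e)(\sigma\cdot\nabla\zeta).
\end{align*}
By \eqref{eq:struct} and Young's inequality,
\[
I_1:=\int\zeta e^{k-4}(\sigma\cdot\nabla e)^2\le C\int\chi^{N-2}e^{k-2a}.
\]
Convexity gives $e\le C+\sigma\cdot\nabla w_j$. Therefore
\[
I:=\int\zeta e^k\le C\int\zeta e^{k-1}-\int w_j\,\sigma\cdot\nabla(\zeta e^{k-1})\le C\int\chi^{N-2}e^{k-a}+C\,I^{1/2}I_1^{1/2}.
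\]
It follows that $I\le C\int\chi^{N-2}e^{k-a}\le CI^{1-a/k}$, by H\"older's inequality and the choice of $N$. Hence $I\le C$.
\end{proof}

The second family of models comes from \cite{PS}. The monotonicity below is also derived in the proof of \cite[Theorem 1]{Ric}.

\begin{proposition}[Piccinini--Spagnolo]\label{prop:PS}
Let $d=2$, let $1\le a\le K$ be measurable, and let $w\in W^{1,2}(B_R)$ solve $\dv(a\nabla w)=0$. With $\alpha_K:=\frac4\pi\arctan K^{-1/2}$, the function $\rho\mapsto\rho^{-2\alpha_K}\int_{B_\rho}a|\nabla w|^2$ is nondecreasing on $(0,R)$.
\end{proposition}

Since $\tan\frac\pi8=\sqrt2-1$, the integrand $a(y)|\xi|^2$ is a model with constants $(2,64K,2\alpha_K-1)$ whenever $K<(1+\sqrt2)^2$.

\section{Strong minimizers below the threshold}\label{sec:strong}

\subsection{Assumptions on the energy}
Fix $(\gamma,\Gamma,\beta)$ and put $\vartheta:=(\gamma-1)/2$. We say that $\hat f\colon B_1\times\R^d\to[0,\infty)$ is \emph{$\delta$-close} to a model $W$ if there is $\err\ge0$ with $\int_{B_1}\err\le\delta$ such that, for a.e.\ $y$,
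\begin{align}
|\hat f(y,\xi)-W(y,\xi)|&\le\err(y)&&\text{for }|\xi|\le1/\delta,\label{eq:C1}\\
\hat f(y,\xi)&\ge\delta^{-\vartheta}|\xi|-\err(y)&&\text{for }|\xi|\ge1/\delta.\label{eq:C2}
\end{align}
Besides \eqref{eq:growth}, the density lower bound needs only the following hypothesis.
\begin{enumerate}[label=(H$_\delta$)]
\item There is $r_0>0$ such that, for each $B_r(x)\Subset\Omega$ with $r\le r_0$, some rescaling $f_{x,r,t}$ is $\delta$-close to some model with constants $(\gamma,\Gamma,\beta)$.
\end{enumerate}
We verify it for four classes, each depending on a small parameter $\eta>0$. In the first three, the \emph{data} are $d$, $L\ge1$ and $1<p^-\le p^+<\infty$, and exponents take values in $[p^-,p^+]$.

\begin{enumerate}[label=(\Alph*)]
\item $f(x,\xi)=|\xi|^{p(x)}+h(x,\xi)$, where $h$ is continuous, convex in $\xi$, and
\begin{gather*}
0\le h(x,\xi)\le L(1+|\xi|^{p(x)}),\\
|h(x,\xi)-h(x',\xi)|\le L\,\omega(|x-x'|)\big(|\xi|^{p(x)}+|\xi|^{p(x')}\big)\big(1+|\log|\xi||\big).
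\end{gather*}
Here $\omega$ is a modulus of continuity for $p$ with $\limsup_{r\to0}\omega(r)\log\frac1r<\eta$.

\item $f(x,\xi)=H(\xi)^{p(x)}$, where $H$ is convex and positively $1$-homogeneous with $L^{-1}|\xi|\le H(\xi)\le L|\xi|$, and $p$ is measurable with
\[
\limsup_{r\to0}\ \log\frac1r\ \sup_{B_r(x)\subset\Omega}\fint_{B_r(x)}\Big|p-\fint_{B_r(x)}p\,\Big|<\eta .
\]

\item $f(x,\xi)=\varphi(x,|\xi|)$, where $\varphi(x,\cdot)$ is convex, $\varphi(x,0)=0$ and $L^{-1}\le\varphi(x,1)\le L$. The function $t^{1-p^-}\partial_t\varphi$ is nondecreasing and $t^{1-p^+}\partial_t\varphi$ is nonincreasing in $t$. For all balls $B\subset\Omega$ of sufficiently small radius $r$,
\[
\sup_B\varphi(\cdot,t)\le(1+\eta)\inf_B\varphi(\cdot,t)\qquad\text{whenever }1\le\inf_B\varphi(\cdot,t)\le\frac1{\eta r}.
\]

\item $d=2$, $f(x,\xi)=|\xi|^{p(x)}$, $\|p-2\|_\infty\le\eta$ and $\ell(p)\le\ell$. The only datum is the number $\ell<\ell_*$.
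\end{enumerate}

The densities of \cite{LSSV} are those which lie in (A) for every $\eta>0$. Likewise, condition (VA1) of \cite{LSSV2} implies the oscillation bound in (C) for every $\eta>0$. The discontinuous exponent $3+\sin\log\log\log(1/|x|)$, on a small ball about the origin, is admissible in (B) for every $\eta>0$.

\begin{lemma}\label{lem:classes}
For each class there are $(\gamma,\Gamma,\beta)$, depending only on the data, with the following property. For every sufficiently small $\delta>0$ there is $\eta>0$, depending only on $\delta$ and the data, such that all members of the class satisfy \textup{(H$_\delta$)}.
\end{lemma}

\begin{proof}
Fix $B=B_r(x)$ with $r$ small, and write $\hat f=f_{x,r,t}$ and $\hat p(y)=p(x+ry)$. In (A)--(C) we take $\gamma\le p^-$. Then a bound $\hat f\ge c|\xi|^{p^-}$ for $|\xi|\ge1/\delta$ implies \eqref{eq:C2} when $\delta$ is small. Observe that
\[
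t=r^{-1/s}\quad\Longrightarrow\quad a(y):=r\,t^{\hat p(y)}=\exp\Big(\frac{\hat p(y)-s}s\log\frac1r\Big).
\]

(A) Take $s=p(x)$, $t=r^{-1/s}$ and $W(\xi)=|\xi|^s+r\,(h(x,t\xi)-L)_+$. The second summand is convex and at most $L|\xi|^s$, so (M2) holds and $|DW|\le C|\xi|^{s-1}$. Along every line missing the origin, $W''\ge c|\xi|^{s-2}$ as measures, whence $WW''\ge c(W')^2$. So $W^{1/\gamma}$ is convex for $\gamma$ close to $1$, and $W$ is a model by Proposition \ref{prop:auto}. For small $r$ we have $\omega(r)\log\frac1r\le\eta$, so that $e^{-\eta}\le a\le e^\eta$ and $\omega(r)(1+\log t)\le2\eta$. The assumptions on $h$ now give $|\hat f-W|\le C_\delta\eta+Lr$ for $|\xi|\le1/\delta$. Finally, $\hat f\ge e^{-\eta}|\xi|^{p^-}$ for $|\xi|\ge1$.

(B) Take $s=\fint_Bp$, $t=r^{-1/s}$ and $W=H^s$, which is a model by Proposition \ref{prop:auto}. Put $b=|\hat p-s|\log\frac1r$. Then $\hat f=aH^{\hat p}$ with $e^{-b}\le a\le e^b$ and $|\hat p-s|\le b$. Hence $|\hat f-W|\le C_\delta\,be^b$ for $|\xi|\le1/\delta$. For $|\xi|\ge1/\delta$ we have $\hat f\ge ce^{-b}|\xi|^{p^-}$. So $\delta^{-\vartheta}|\xi|-\hat f$ is nonpositive where $b\le1$, and is at most $C_\delta e^{b/(p^--1)}$ elsewhere, by Young's inequality. We may thus take $\err=C_\delta\,be^{Cb}$. As in \cite{HLO}, we apply the John--Nirenberg inequality (for balls, see \cite[Chapter 18]{HKM}). The $BMO(B)$ seminorm of $p$ is at most $\eta/\log\frac1r$, so $|\{b>\lambda\}|\le Ce^{-c\lambda/\eta}$. Therefore $\int\err\le\delta$ for small $\eta$.

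(C) Choose $t$ with $\varphi(x,t)=1/r$, and let $W(\xi)=r\varphi(x,t|\xi|)$. The monotonicity assumptions give (M2), and also $\varphi\,\partial_t^2\varphi\ge\frac{p^--1}{p^+}(\partial_t\varphi)^2$ as measures. So $W$ is a model by Proposition \ref{prop:auto}. Let $|\xi|\le1/\delta$ and $\eta\le\delta^{p^+}$. If $\inf_B\varphi(\cdot,t|\xi|)\ge1$, then $|\hat f-W|\le\eta W\le\eta\delta^{-p^+}$. Otherwise $t|\xi|\le C$ and $|\hat f-W|\le Cr$. In particular $\hat f(y,e_1)\ge\frac12$ for small $\eta$ and $r$, whence $\hat f\ge\frac12|\xi|^{p^-}$ for $|\xi|\ge1$.

(D) Fix $K$ with $e^{\ell/2}<K<(1+\sqrt2)^2$, and take $s=\inf_Bp$, $t=r^{-1/s}$. For small $\eta$ and $r$,
\[
1\le a\le\exp\Big(\frac{\omega(2r)}{2-\eta}\log\frac1r\Big)\le K .
\]
So $W=a(y)|\xi|^2$ is a model by Proposition \ref{prop:PS}. Since $\hat f=a|\xi|^{\hat p}$, we have $|\hat f-W|\le C_\delta\eta$ for $|\xi|\le1/\delta$, and $\hat f\ge|\xi|^{3/2}\ge\delta^{-1/2}|\xi|$ for $|\xi|\ge1/\delta$.
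\end{proof}

\subsection{A decay lemma}
In this subsection $F$ and $\Dev$ refer to a Carath\'eodory integrand $\hat f\ge0$ on $B_1\times\R^d$. We select the truncation levels by pigeonholing, in the spirit of \cite{DMS}.

\begin{lemma}[Decay estimate]\label{lem:decay}
There is $C_1=C_1(d,\gamma,\Gamma,\beta)$ such that for every $\tau\in(0,\frac18)$ there is $\varepsilon(\tau)\in(0,1)$, depending also on $d,\gamma,\Gamma,\beta$, with the following property. Let $\hat f$ be $\delta$-close to a model $W$, with $\delta\le\varepsilon(\tau)$. If $E>0$ and $v\in SBV(B_1)$ satisfy
\[
F(v,B_1)\le E,\qquad \Hd(S_v)^{\frac d{d-1}}+\Dev(v,B_1)+\delta\le\varepsilon(\tau)E,
\]
then $F(v,B_\tau)\le C_1\tau^{d-1+\beta}E$.
\end{lemma}

\begin{proof}
Fix an integer $n\ge\tau^{1-d-\beta}$. Choose $\varepsilon=\varepsilon(\tau)$ so small that
\[
\varepsilon\,\Gamma^{n+1}\le1/n,\qquad \Gamma^{n+1}\le\varepsilon^{-\vartheta},\qquad C_0^2\,4^n\le1/\varepsilon .
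\]
Note that $\Phi(2^n)\le\Gamma^{n+1}$. Below, $C$ depends only on $d,\gamma,\Gamma,\beta$, and we omit the variable $y$.

\textbf{Step 1: truncation of $v$.} By \eqref{eq:Phi}, the numbers $\Phi(2^k)/2^k$ grow at least geometrically. With \eqref{eq:C1} and \eqref{eq:C2}, this gives
\[
\sum_{k=1}^n\frac{\Phi(2^k)}{2^k}\,|\xi|\,\chi_{\{|\xi|>2^k\}}\le C\min\Big\{\Phi(|\xi|),\frac{\Phi(2^n)}{2^n}|\xi|\Big\}\le C\big(\hat f(\xi)+\err\big).
\]
Put $\xi=\nabla v$ and integrate. For some $\lambda\in\{2,4,\dots,2^n\}$ we get
\[
\frac{\Phi(\lambda)}\lambda\int_{\{|\nabla v|>\lambda\}}|\nabla v|\le\frac{CE}n .
\]
Let $z$ be given by Lemma \ref{lem:lip}, and let $Z=\{z\ne v\}\cap B_{1/4}$. Then $\Phi(\lambda)|Z|\le CE/n$. As $\Phi(\lambda)\ge\Gamma^{-1}$, it follows that $|Z|+\int_ZW(\nabla z)\le CE/n$. Since $\nabla z=\nabla v$ a.e.\ in $B_{1/4}\setminus Z$, \eqref{eq:C1} yields
\begin{equation}\label{eq:d1}
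\int_{B_\rho}W(\nabla z)\le\int_{B_\rho\setminus Z}\hat f(\nabla v)+\frac{CE}n\qquad\text{for }\rho\le\tfrac14 .
\end{equation}

\textbf{Step 2: a competitor.} Let $w$ be a $W$-minimizer in $B_{1/8}$ with boundary datum $z$, extended by $z$ to $B_1$. By \eqref{eq:d1}, $\int_{B_{1/8}}W(\nabla w)\le CE$. We repeat the selection of Step 1 for $w$, with the levels $C_02^{n+k}$, $1\le k\le n$, bounding the sum by $C\Phi(|\xi|)$. These levels exceed $|\nabla z|$, so only $B_{1/8}$ contributes. We obtain a Lipschitz function $z'$ such that, with $Z'=\{z'\neq w\}\cap B_{1/4}$,
\[
|\nabla z'|\le C_0^24^n\le\frac1\delta,\qquad |Z'|+\int_{Z'}W(\nabla z')\le\frac{CE}n .
\]
By Fubini's theorem there is $\rho\in(\frac18,\frac14)$ such that the two traces of $v$ on $\partial B_\rho$ agree, and differ from $z'$ on a set of $\Hd$-measure at most $CE/n$. Comparing $v$ with $z'\chi_{B_\rho}+v\chi_{B_1\setminus B_\rho}$, we find
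\begin{equation}\label{eq:d2}
F(v,B_\rho)\le\int_{B_\rho}\hat f(\nabla z')+\frac{CE}n\le\int_{B_\rho}W(\nabla w)+\frac{CE}n .
\end{equation}
Adding \eqref{eq:d1} and \eqref{eq:d2} gives $X+Y\le CE/n$ for the nonnegative quantities
\[
X:=\Hd(S_v\cap B_\rho)+\int_{B_\rho\cap Z}\hat f(\nabla v),\qquad Y:=\int_{B_{1/8}}\big(W(\nabla z)-W(\nabla w)\big).
\]

\textbf{Step 3: conclusion.} Let $a=W(\nabla z)^{1/\gamma}$ and $b=W(\nabla w)^{1/\gamma}$. Comparing $w$ with $(z+w)/2$ and using (M1), we get
\[
\int_{B_{1/8}}\Big[\frac{a^\gamma+b^\gamma}2-\Big(\frac{a+b}2\Big)^\gamma\Big]\le\frac Y2 .
\]
The integrand is nonnegative, and it is at least $c\,a^\gamma$ where $a\ge2b$. Hence, by \eqref{eq:C1} and (M3),
\begin{align*}
F(v,B_\tau)\le X+\delta+\int_{B_\tau}W(\nabla z)&\le X+\delta+CY+2^\gamma\int_{B_\tau}W(\nabla w)\\
&\le C\Big(\frac1n+\tau^{d-1+\beta}\Big)E .
\end{align*}
The choice of $n$ finishes the proof.
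\end{proof}

\subsection{Density lower bound}

\begin{theorem}[Density lower bound]\label{thm:dlb}
There are $\delta_0,\theta_0>0$, depending only on $d,\gamma,\Gamma,\beta$, with the following property. Let $f$ satisfy \eqref{eq:growth} and \textup{(H$_\delta$)} for some $\delta\le\delta_0$. Let $u$ be a $\kappa$-quasi-minimizer, and let $\rho_0:=\min\{r_0,\delta_0/(\kappa+L_0\vol_d)\}$. Then
\begin{equation}\label{eq:dlb}
\Hd(S_u\cap B_\rho(x))>\theta_0\rho^{d-1}\qquad\text{if }x\in\overline{S_u},\ B_\rho(x)\subset\Omega,\ \rho\le\rho_0 .
\end{equation}
Consequently,
\begin{equation}\label{eq:closed}
\Hd(\Omega\cap\overline{S_u}\setminus S_u)=0 .
\end{equation}
\end{theorem}

\begin{proof}
Let $E_0=d\vol_d+1$. Choose successively $\tau\in(0,\frac18)$, $0<E_1<\min\{1,\vol_{d-1}\}$ and $\sigma\in(0,\frac18)$ such that
\[
C_1\tau^\beta\le1,\qquad E_1^{\frac1{d-1}}\le\tfrac13\varepsilon(\tau),\qquad C_1\sigma^\beta E_0\le E_1 .
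\]
Set $\delta_0=\frac13\min\{\varepsilon(\tau)E_1,\varepsilon(\sigma)\}$ and $\theta_0=2^{1-d}\delta_0^{(d-1)/d}$.

Suppose that $B_\rho(x)\subset\Omega$, $\rho\le\rho_0$ and $\Hd(S_u\cap B_\rho(x))\le\theta_0\rho^{d-1}$. Let $x'\in B_{\rho/2}(x)$, and rescale $B_{\rho/2}(x')$ as in \eqref{eq:scale}, with $t$ given by (H$_\delta$). By \eqref{eq:upper}, Lemma \ref{lem:decay} applies with $E=E_0$ and ratio $\sigma$. It gives
\begin{equation}\label{eq:trap}
F(u,B_r(x'))\le E_1r^{d-1}
\end{equation}
for $r=\sigma\rho/2$. If \eqref{eq:trap} holds for some $r\le\rho/2$, the lemma applies in $B_r(x')$ with $E=E_1$ and ratio $\tau$, because $E_1^{d/(d-1)}+2\delta_0\le\varepsilon(\tau)E_1$. It then gives \eqref{eq:trap} for $\tau r$. So \eqref{eq:trap} holds for all $r=\tau^k\sigma\rho/2$, $k\ge0$.

As $E_1<\vol_{d-1}$, the rectifiable set $S_u$ has no point of density one in $B_{\rho/2}(x)$. Hence it is $\Hd$-null there, and $u$ is a Sobolev function in that ball. By \eqref{eq:growth} and \eqref{eq:trap}, $\int_{B_r(x')}|\nabla u|^{p^-}\le Cr^{d-1}$ for all small $r$, uniformly in $x'$. By Morrey's theorem $u$ is continuous in $B_{\rho/2}(x)$, so $x\notin\overline{S_u}$. This proves \eqref{eq:dlb}.

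Finally, $S_u$ has density zero at $\Hd$-a.e.\ point of $\Omega\setminus S_u$, by \cite[Theorem 2.56]{AFP}. So \eqref{eq:dlb} implies \eqref{eq:closed}.
\end{proof}

For existence we need truncation not to increase the energy, that is, $f(x,0)\le f(x,\xi)$. This is automatic in (B)--(D). In (A) it is also what the truncation step in \cite[Section 4.3]{LSSV} requires.

\begin{theorem}\label{thm:main}
For each of the classes \textup{(A)--(D)} there is $\eta>0$, depending only on the data, such that the following holds for every $f$ in the class.
\begin{enumerate}[label=\textup{(\roman*)}]
\item Every quasi-minimizer satisfies \eqref{eq:dlb} and \eqref{eq:closed}, with $\theta_0$ depending only on the data.
\item If $f(x,\cdot)$ is minimal at $0$, then $\mathcal F$ has a minimizer for all $\alpha>0$, $q\ge1$ and $g\in L^\infty(\Omega)$. Every minimizer $u$ is bounded, and $(\Omega\cap\overline{S_u},u)$ minimizes $\mathcal G$.
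\end{enumerate}
\end{theorem}

\begin{proof}
Part (i) follows from Lemma \ref{lem:classes} and Theorem \ref{thm:dlb}.

Part (ii) is the argument of \cite{DCL}. Truncation at $\pm\|g\|_\infty$ does not increase $\mathcal F$ or $\mathcal G$, and it strictly lowers the fidelity term if it changes the function. Since $f(x,\cdot)$ is convex, the closure and compactness theorems \cite[Theorems 4.7 and 4.8]{AFP} give a minimizer $u$. Every minimizer satisfies $|u|\le\|g\|_\infty$. Truncating competitors, we see that it is a quasi-minimizer with $\kappa=\alpha\vol_d(2\|g\|_\infty)^q$. By \eqref{eq:closed}, $\mathcal G(\Omega\cap\overline{S_u},u)=\mathcal F(u)$. If $v$ is bounded and $\mathcal G(K,v)<\infty$, then \cite[Proposition 4.4]{AFP} gives
\begin{equation}\label{eq:sw}
v\in SBV(\Omega),\qquad\Hd(S_v\setminus K)=0,\qquad\mathcal F(v)\le\mathcal G(K,v).
\end{equation}
Hence $\mathcal F(u)\le\mathcal G(K,v)$.
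\end{proof}

\section{Non-existence of strong minimizers for log-H\"older exponents}\label{sec:counter}

From now on $f(x,\xi)=|\xi|^{p(x)}$, and $d=2$ until the last step. We fix $\bar p\in(1,\infty)$ and set
\[
m:=\bar p-1,\quad M:=e^6,\quad U_0(x):=Mx_1,\quad\sigma_0:=\bar pM^m,\quad\Lambda:=\frac1{4\sigma_0}.
\]
We write $B_R^+=B_R\cap\{x_1>0\}$. We first perturb the exponent in a tiny disc so that the uniform stress $\sigma_0e_1$ opens a crack. Then we combine infinitely many such discs. The perturbation has the checkerboard geometry of the examples in \cite{PS,Zh}, with a contrast that grows slowly towards the centre.

\subsection{A singular subsolution}

\begin{lemma}\label{lem:barrier}
There is $\ell_0(\bar p)<\infty$, with $\ell_0(2)=\ell_*$, such that for every $\ell>\ell_0(\bar p)$ there are $R_0,C_\ell>0$ and $\beta_1\in(1/\bar p,1)$ with the following property. For $0<r<R\le R_0$ there are smooth functions $P,\phi$ on $\overline{B_R^+}\setminus\{0\}$ such that:
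\begin{enumerate}[label=\textup{(\roman*)}]
\item $P=\bar p$ for $|x|\ge r$, $\ |P-\bar p|\le\dfrac{\ell}{2\log(1/|x|)}$, and $|x||\nabla P|\le C_\ell$;
\item $\nabla\phi\ne0$ and $\dv(P|\nabla\phi|^{P-2}\nabla\phi)>0$;
\item $\phi=0$ for $x_1=0$, and $\phi\le U_0/2$ for $|x|=R$;
\item $\phi(x)\to0$ as $x\to0$, and $\phi\ge|x|^{-\beta_1}x_1$ near the origin.
\end{enumerate}
\end{lemma}

\begin{proof}
\textbf{Step 1: homogeneous profiles.} Let $I=[-\frac\pi2,\frac\pi2]$ and
\[
n(\psi):=\frac m{\cos^2\psi+m\sin^2\psi}\le\max\{1,m\}<\bar p .
\]
Choose a smooth even function $k\colon I\to[0,1)$, vanishing near $0$ and $\pm\frac\pi2$, with
\begin{equation}\label{eq:k}
\int_0^{\pi/2}\frac{1-k}{1-n/\bar p}\,d\psi<\frac\pi2 .
\end{equation}
Any $k$ close enough to $1$ in $L^1$ will do. For $(t,\mu)\in[0,1]^2$ define $\beta=\beta(t,\mu)$ by
\[
\int_0^{\pi/2}\frac{1-tk}{D}\,d\psi=\frac\pi2,\qquad D(\psi):=1-\beta n(\psi)-\mu\cos\psi>0\ \text{ on }I .
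\]
On the half-line of those $\beta$ for which $D>0$, the integral increases from $0$ to $\infty$ with positive derivative. So $\beta$ is well defined and smooth. We have $\beta(0,0)=0$ and $\partial_t\beta>0$. Also $\beta<1$, since $D(\frac\pi2)=1-\beta$, and $\beta(1,0)>1/\bar p$ by \eqref{eq:k}. Put
\[
\varkappa:=\inf_{0<t\le1}\frac{\beta(t,0)}t\in(0,1),\qquad N:=\int_0^{\pi/2}k\,(\cot\psi+m\tan\psi)\,d\psi .
\]
We shall prove the assertion for every $\ell>N/\varkappa$. This gives a finite $\ell_0(\bar p)$.

If $\bar p=2$, then $n\equiv1$, $\varkappa=\frac2\pi\int_0^{\pi/2}k$, and \eqref{eq:k} means $\varkappa>\frac12$. Let $k$ tend in $L^1(0,\frac\pi2)$ to the characteristic function of $[\frac\pi8,\frac{3\pi}8]$, subject to \eqref{eq:k} and with supports in a fixed compact subset of $(0,\frac\pi2)$. Then $\varkappa\to\frac12$ and $N\to[\log\tan\psi]_{\pi/8}^{3\pi/8}=2\log(1+\sqrt2)$. So we can take $\ell_0(2)=\ell_*$.

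Let $b$ be the even function with $b'=-k(\cot\psi+m\tan\psi)$ and $\max|b|=N/2$. Define $\psi,\lambda,G,a$, as functions of $\theta\in I$, by $\psi(0)=0$, $\lambda(0)=1$ and
\[
\psi'=\frac{D(\psi)}{1-tk(\psi)},\quad\frac{\lambda'}\lambda=(\psi'-1+\beta)\tan\psi,\quad G=\frac{\lambda\cos\psi}{1-\beta},\quad a=e^{tb(\psi)} .
\]
By the choice of $\beta$, $\psi$ is a diffeomorphism of $I$. Near the endpoints, $\psi'-1+\beta=\beta(1-n)-\mu\cos\psi$ is a smooth multiple of $\cos\psi$. So all these functions are smooth in $(t,\mu,\theta)\in[0,1]^2\times I$, and $\lambda$ and $G/\cos\theta$ are continuous and positive there. At $t=\mu=0$ we have $\lambda=1$ and $G=\cos\theta$.

Differentiation gives $G'=-\lambda\sin\psi$. Thus the vector $V_0:=((1-\beta)G,G')$ equals $\lambda(\cos\psi,-\sin\psi)$. Write $T=\tan\psi$, and note that $-b'T=k(1+mT^2)$ and $m(1+T^2)=n(1+mT^2)$. Then
\begin{equation}\label{eq:margin}
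\begin{aligned}
&(1-m\beta)\,a\lambda^m\cos\psi-(a\lambda^m\sin\psi)'\\
&\qquad=a\lambda^m\cos\psi\,\big[1-m\beta-tb'(\psi)\psi'T-mT^2(\psi'-1+\beta)-\psi'\big]\\
&\qquad=a\lambda^m\cos\psi\,(1+mT^2)\big[1-\beta n-(1-tk)\psi'\big]\\
&\qquad=\mu\,a\lambda^m(\cos^2\psi+m\sin^2\psi)\ \ge\ c\mu .
\end{aligned}
\end{equation}

\textbf{Step 2: slow variation of the parameters.} Write $x=e^{-s}(\cos\theta,\sin\theta)$, with $s\ge S:=\log\frac1R$. A dot denotes $\partial_s$. We fix a small $\epsilon>0$, and then take $S$ large in terms of $\epsilon$ and $k$. This determines $R_0$.

Let $\chi$ be smooth and nondecreasing, with $\chi=0$ on $[0,\frac12]$ and $\chi=1$ on $[1,\infty)$. Let $\Theta$ be smooth and concave, with $\Theta(z)=z$ on $[0,\frac12]$ and $\Theta=1$ on $[2,\infty)$. With $s_0:=2\log\frac1r$, set
\[
t(s):=\chi(s/s_0)\,\Theta\big(s_0^{-1}(s/s_0)^\epsilon\big),\qquad\mu(s):=\epsilon t(s)+s^{-3/2}.
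\]
Then $t=0$ for $|x|\ge r$, and $t=1$ for large $s$. Moreover $st\le1$ for $s\le s_0$, while $s\dot t\le\epsilon t$ for $s\ge s_0$ because $z\Theta'(z)\le\Theta(z)$. Hence
\begin{equation}\label{eq:st}
s\,t(s)\le1+(1+\epsilon)\int_S^st .
\end{equation}
We also have $|\dot t|+|\ddot t|\le C(t/s+s^{-2})$, so that
\begin{equation}\label{eq:slow}
|\dot t|+|\ddot t|+|\dot\mu|+|\ddot\mu|\le C_\epsilon\,\mu\,s^{-1/2}.
\end{equation}
Evaluate the functions of Step 1 at $(t(s),\mu(s),\theta)$, and define
\[
y(s):=4+\int_S^s\beta(t,\mu),\qquad\phi:=e^{y-s}G .
\]
In polar components, $\nabla\phi=e^yV$ with $V=V_0-(\dot G,0)$. By \eqref{eq:slow}, $|V|\ge c$ for large $S$. With $Z=(Z_1,Z_2):=a|V|^{\bar p-2}V$,
\[
\dv(a|\nabla\phi|^{\bar p-2}\nabla\phi)=e^{s+my}\big[(1-m\beta)Z_1+\partial_\theta Z_2-\dot Z_1\big].
\]
By \eqref{eq:slow}, the bracket differs from the left side of \eqref{eq:margin} by at most $C_\epsilon\mu s^{-1/2}$. So, for large $S$,
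\begin{equation}\label{eq:sub}
\dv(a|\nabla\phi|^{\bar p-2}\nabla\phi)>0 .
\end{equation}
Clearly $\phi=0$ for $x_1=0$. At $s=S$ we have $t=0$ and $\mu=S^{-3/2}$, so $\phi\le2e^4x_1\le U_0/2$. This is (iii). As $s\to\infty$, $\dot y\to\beta(1,\epsilon)$, which lies in $(1/\bar p,1)$ for small $\epsilon$. So (iv) holds with any $\beta_1\in(1/\bar p,\beta(1,\epsilon))$.

\textbf{Step 3: the exponent.} We have $\beta\ge\varkappa t-C\mu$, with $C$ independent of $\epsilon$. Let $\varkappa':=(\varkappa-C\epsilon)/(1+\epsilon)\in(0,1)$. By \eqref{eq:st}, for large $S$,
\[
y\ge4-2CS^{-1/2}+\varkappa'(st-1)\ge2+\varkappa'st .
\]
Also $\log|V|\ge-C(t+\mu)\ge-1-\epsilon st$. Since $\ell>N/\varkappa$, we may assume $\varkappa'-\epsilon\ge N/\ell$. Then
\begin{equation}\label{eq:log}
\log|\nabla\phi|\ge1+Nst/\ell .
\end{equation}
Define $P>0$ by
\[
\log(P/\bar p)+(P-\bar p)\log|\nabla\phi|=t\,b(\psi).
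\]
The left side is an increasing function of $P$, with range $\R$ and derivative at least $1$. So $P$ is well defined and smooth. The equation says that $P|\nabla\phi|^{P-2}=\bar p\,a|\nabla\phi|^{\bar p-2}$, and (ii) follows from \eqref{eq:sub}.

Where $t=0$ we have $P=\bar p$. The two terms on the left have the same sign, so \eqref{eq:log} and $|b|\le N/2$ give $|P-\bar p|\le\ell/(2s)$. Finally, the $(s,\theta)$-derivatives of $tb(\psi)$ and of $\log|\nabla\phi|=y+\log|V|$ are bounded independently of $r$ and $R$. Hence so are those of $P$, which completes (i).
\end{proof}

We take $R_0$ so small that $\frac{1+\bar p}2\le P\le2\bar p$ and $8MR_0\le\Lambda$.

\subsection{Nucleation of a crack}

\begin{lemma}\label{lem:force}
In the setting of Lemma \ref{lem:barrier} there is a Lipschitz exponent $p$ on $\R^2$, even in $x_1$ and satisfying \textup{(i)} with a larger $C_\ell$, with the following property. If $v\in W^{1,1}(B_R)$ is odd in $x_1$ and $v\ge U_0/2$ on $\partial B_R\cap\{x_1>0\}$, then $v$ is not a finite-energy minimizer of $F(\cdot,B_R)$ among the $SBV$ functions with its trace.
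\end{lemma}

\begin{proof}
Fix $p_1\in(1/\beta_1,\bar p)$. Let $\rho_1<r$ be small, and choose $\rho<\rho_1$ with $\phi\le\rho_1$ on $\overline{B_\rho^+}\setminus\{0\}$. With $\chi$ as above, put
\[
p(x):=\bar p+\chi(|x|/\rho)\big(P(|x_1|,x_2)-\bar p\big)
\]
in $B_R$, and $p=\bar p$ outside. This exponent is Lipschitz and satisfies (i).

Suppose that $v$ is such a minimizer. Its trace on $\partial B_R^+$ is nonnegative, so comparison with $v_+$ gives $v\ge0$ in $B_R^+$. Hence $\zeta:=(\phi-\rho_1-v)_+$ vanishes in $B_\rho^+$ and has zero trace on the boundary of $O:=B_R^+\setminus\overline{B_\rho}$. By minimality and convexity,
\[
0\le\int_O\big(|\nabla(v+\zeta)|^p-|\nabla v|^p\big)\le\int_OP|\nabla\phi|^{P-2}\nabla\phi\cdot\nabla\zeta .
\]
By (ii), this forces $\zeta=0$. So $v\ge\phi-\rho_1$ in $B_R^+$, and (iv) gives
\[
\fint_{B_{\rho_1}}|v|\ge c\rho_1^{1-\beta_1}-\rho_1 .
\]
On the other hand, replacing $v$ by $0$ in $B_{\rho_1}$ shows that $\int_{B_{\rho_1}}|\nabla v|^p\le2\pi\rho_1$. For small $\rho_1$ we have $p\ge p_1$ in this disc. Since $v$ has mean zero there, Poincar\'e's inequality gives $\fint_{B_{\rho_1}}|v|\le C\rho_1^{1-1/p_1}$. The constants do not depend on $v$, $\rho$ or $\rho_1$, and $\beta_1>1/p_1$. For small $\rho_1$ the two estimates are incompatible.
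\end{proof}

With this exponent, we load the disc by the stress $\sigma_0e_1$. Let $\mathcal X$ be the set of $v\in SBV(B_R)$ with essential oscillation at most $2\Lambda$, and let $\mathbf n$ be the outer normal. For $v\in\mathcal X$ set
\begin{equation}\label{eq:J}
\begin{aligned}
J(v)&:=F(v,B_R)-\sigma_0\int_{\partial B_R}v\,\mathbf n_1\,d\Ho\\
&\phantom{:}=\int_{B_R}\big(|\nabla v|^p-\sigma_0e_1\cdot\nabla v\big)\,dx+\int_{S_v}\big(1-\sigma_0[v]\nu_1\big)\,d\Ho .
\end{aligned}
\end{equation}
The equality is the Gauss--Green formula. The last integrand is at least $\frac12$.

\begin{lemma}\label{lem:cell}
Fix $\ell>\ell_0(\bar p)$ and $R\le R_0$. For all small $r$, $J$ has a minimizer $v_r\in\mathcal X$ with
\[
S_{v_r}\subset\overline{B_{R/4}},\qquad\Ho(S_{v_r})>0,\qquad|v_r|\le2MR,\qquad F(v_r,B_R)\le C(\bar p)R^2 .
\]
It minimizes $F(\cdot,B_R)$ among the $SBV$ functions with its trace. Moreover, $v_r\to U_0$ in $C^2(\overline{B_R}\setminus B_{R/2})$ as $r\to0$, and $\bar p|\nabla v_r|^{\bar p-2}\nabla v_r\cdot\mathbf n=\sigma_0\mathbf n_1$ on $\partial B_R$.
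\end{lemma}

\begin{proof}
\textbf{Step 1: existence.} Up to additive constants, a minimizing sequence is compact by \cite[Theorems 4.7 and 4.8]{AFP}. Along a subsequence the gradients converge weakly in $L^1$, the jump parts converge weakly$^*$, and the length of the jump set is lower semicontinuous on open sets. The bulk term in the second form of $J$ is convex. The surface term is lower semicontinuous when weighted with any $\zeta\in C_c(B_R;[0,1])$. Since its integrand is positive, we may let $\zeta\uparrow1$. So a minimizer $v$ exists.

Every minimizer $v$ minimizes $F(\cdot,B_R)$ for its trace, because truncating a competitor at the essential bounds of $v$ puts it in $\mathcal X$. Furthermore, $J(v)\le J(U_0)$ gives
\begin{equation}\label{eq:excess}
\int_{B_R\setminus B_r}\Psi(\nabla v)+\frac12\int_{B_r}|\nabla v|^p+\frac12\Ho(S_v)\le C(\bar p)r^2 .
\end{equation}
Here $\Psi(\xi):=|\xi|^{\bar p}-M^{\bar p}-\sigma_0(\xi_1-M)$ is positive for $\xi\ne Me_1$ and grows like $|\xi|^{\bar p}$. In particular $F(v,B_R)\le C(\bar p)R^2$.

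\textbf{Step 2: the outer annulus.} For small $r$, \eqref{eq:excess} and \eqref{eq:dlb} for the constant exponent $\bar p$ show that $S_v$ misses $\{R/4<|x|<3R/4\}$. There $v$ is $\bar p$-harmonic. After adding a constant, it converges there to $U_0$ in $W^{1,\bar p}$ as $r\to0$. The interior H\"older estimate for the gradient \cite{Tol} gives convergence in $C^1_{\rm loc}$. Since $\nabla U_0\neq0$, Schauder estimates then give convergence in $C^\infty_{\rm loc}$.

On $A=B_R\setminus\overline{B_{R/2}}$, with $\sigma_w:=\bar p|\nabla w|^{\bar p-2}\nabla w$, consider the problem
\[
\dv\sigma_w=0\ \text{ in }A,\qquad w=v\ \text{ on }\partial B_{R/2},\qquad\sigma_w\cdot\mathbf n=\sigma_0\mathbf n_1\ \text{ on }\partial B_R .
\]
Its linearization at $U_0$ is a multiple of $m\partial_{11}+\partial_{22}$, with a Dirichlet condition on one circle and a conormal condition on the other. This is an isomorphism in Schauder spaces. By the inverse function theorem there is a solution $w$ for small $r$, and $w\to U_0$ in $C^{2,1/2}(\overline A)$. In particular $|\sigma_w|\le2\sigma_0$, so $|[v]||\sigma_w|\le1$. Convexity and the Gauss--Green formula give
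\[
\int_A\big(|\nabla v|^{\bar p}-|\nabla w|^{\bar p}\big)\ge\int_A\sigma_w\cdot\nabla(v-w)\ge\sigma_0\int_{\partial B_R}(v-w)\mathbf n_1\,d\Ho-\Ho(S_v\cap A).
\]
Let $v_r$ be $w$ in $A$, and the truncation of $v$ at $\pm MR$ in $B_{R/2}$. Then $|v_r|\le2MR$, $v_r\in\mathcal X$, and $J(v_r)\le J(v)$ by the first form of $J$. So $v_r$ is a minimizer. It remains to show that it has a crack.

\textbf{Step 3: the crack.} Suppose that $\Ho(S_{v_r})=0$. Then $v_r$ and $-v_r(-x_1,x_2)$ are both Sobolev minimizers of $J$. By strict convexity they differ by a constant, so $\tilde v:=v_r-v_r(0,R)$ is odd in $x_1$. On $\partial B_R$, the function $\tilde v-U_0$ vanishes at $(0,\pm R)$ and is small in $C^1$. Hence $\tilde v\ge U_0/2$ on the right half of the circle when $r$ is small. This contradicts Lemma \ref{lem:force}.
\end{proof}

\subsection{The counterexample}
The minimizers $v_r$ were obtained with free boundary values, which lets us combine them without interaction. We prove minimality by a simple calibration, similar to the one used in \cite{ABDM} for harmonic functions of small oscillation.

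\begin{theorem}\label{thm:counter}
Let $d\ge2$, $\Omega=(0,1)^d$, $\bar p\in(1,\infty)$ and $\eta>0$. There are a continuous exponent $p\colon\overline\Omega\to(1,\infty)$ and a function $u\in SBV(\Omega)\cap L^\infty(\Omega)$ with
\[
\|p-\bar p\|_\infty\le\eta,\qquad\ell(p)\le\ell_0(\bar p),\qquad|\overline{S_u}|>0,
\]
such that the following holds for $f=|\xi|^{p(x)}$. For every $q\ge1$ and every sufficiently large $\alpha$ there is $g\in L^\infty(\Omega)$ for which $u$ is the unique minimizer of $\mathcal F$, $\inf\mathcal G=\mathcal F(u)$, and $\mathcal G$ has no minimizer.

In particular, since $\ell_0(2)=\ell_*$, the condition $\ell<\ell_*$ in case \textup{(D)} of Theorem \ref{thm:main} cannot be relaxed to $\ell\le\ell_*$.
\end{theorem}

\begin{proof}
\textbf{Step 1: the exponent.} Let $d=2$. Choose $\sigma\in C_c^\infty((0,1);[0,\sigma_0])$ equal to $\sigma_0$ on an open interval $I$. We take its support so short that
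\[
U(x):=\int_0^{x_1}(\sigma/\bar p)^{1/m}\le\Lambda/4 .
\]
Then $\nabla U=Me_1$ in $Q:=I\times(0,1)$. Fix a compact nowhere dense set $Z\subset Q$ with $|Z|>0$, and distinct points $z_j\in Q\setminus Z$ whose set of accumulation points is $Z$. Let $\ell_j=\ell_0(\bar p)+1/j$. Choose radii $R_j\le R_0(\ell_j)$ such that the discs $B_{3R_j}(z_j)$ are disjoint and contained in $Q$. Write $B^j=B_{R_j}(z_j)$ and $A^j=B_{2R_j}(z_j)\setminus\overline{B^j}$.

Let $p_j$ and $v_j$ be given by Lemmas \ref{lem:force} and \ref{lem:cell} for $\ell_j$, $R_j$ and a radius $r_j$. We shall impose finitely many smallness conditions on each $r_j$. Set $p=p_j(\cdot-z_j)$ in $B^j$ and $p=\bar p$ elsewhere. For small $r_j$ we have $\|p-\bar p\|_\infty\le\eta$.

We claim that, for small $r_j$,
\begin{equation}\label{eq:lh}
|p_j(x)-p_j(x')|\,\log\frac1{|x-x'|}\le\ell_j+\frac1j\qquad\text{for }x\ne x' .
\end{equation}
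Since $p_j=\bar p$ outside $B_{r_j}$, we may assume $|x'|\le|x|=e^{-s}\le r_j$. If $|x-x'|\ge|x|/s^2$, the size bound in (i) shows that the left side is at most $\ell_j(s+2\log s)/s$. Otherwise the gradient bound in (i) shows that it is at most $2C_{\ell_j}(s+2\log s)/s^2$. This proves \eqref{eq:lh}.

If $x\in B_{r_i}(z_i)$ and $x'\in B_{r_j}(z_j)$ with $i\ne j$, then $|x-x'|\ge R_i+R_j$. By (i), $|p(x)-p(x')|\log(1/|x-x'|)\le(\ell_i+\ell_j)/2$. Each single $p_j$ is Lipschitz, so only large indices matter as $|x-x'|\to0$. Hence $p$ is continuous and $\ell(p)\le\ell_0(\bar p)$.

\textbf{Step 2: the function and the datum.} Set $u=U(z_j)+v_j(\cdot-z_j)$ in $B^j$. Extend $u-U$ to $A^j$, in a $C^2$ way across $\partial B^j$, so that it vanishes near $\partial B_{2R_j}(z_j)$. Set $u=U$ elsewhere. By Lemma \ref{lem:cell}, the $C^2$ norm of $u-U$ on $A^j$ can be made as small as we wish by decreasing $r_j$. Define
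\[
\Sigma:=\bar p|\nabla u|^{\bar p-2}\nabla u\ \text{ in }\bigcup_jA^j,\qquad\Sigma:=\sigma(x_1)e_1\ \text{ elsewhere}.
\]
We write $\dv\Sigma$ for the classical divergence in each $A^j$, and for $\sigma'(x_1)$ elsewhere. We may assume that $|u|\le\Lambda/2$, $|\Sigma|\le2\sigma_0$ and $\dv\Sigma\in L^\infty(\Omega)$.

Since $\sum R_j^2<\infty$, the function $u-U$ is a sum of compactly supported $SBV$ functions converging in the $BV$ norm. So $u\in SBV(\Omega)$, $F(u,\Omega)<\infty$ and $\Ho(S_u\setminus\bigcup_jB^j)=0$. Each $B^j$ contains a part of $S_u$ of positive length, and $R_j\to0$. Hence $Z\subset\overline{S_u}$.

The field $\sigma e_1$ has zero normal component on $\partial\Omega$. The restriction of $\Sigma-\sigma e_1$ to $A^j$ is $C^1$ up to $\partial A^j$, with zero normal component there. Applying the Gauss--Green formula in $\Omega$ and in each $A^j$, and summing, we get
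\begin{equation}\label{eq:GG}
\int_\Omega\Sigma\cdot\nabla v\,dx+\int_{S_v}[v]\,\Sigma\cdot\nu\,d\Ho+\int_\Omega v\dv\Sigma\,dx=0\qquad\text{for }v\in SBV(\Omega).
\end{equation}
Put $g=u$ if $q=1$. If $q>1$, put
\[
g=u-\operatorname{sgn}(\dv\Sigma)\Big(\frac{|\dv\Sigma|}{\alpha q}\Big)^{\frac1{q-1}} .
\]
For large $\alpha$ we have $|g|\le\Lambda$, and $u(x)$ is the only minimum point of $t\mapsto\alpha|t-g(x)|^q-t\dv\Sigma(x)$.

\textbf{Step 3: minimality.} Let $v\in SBV(\Omega)$ with $|v|\le\Lambda$. By \eqref{eq:GG},
\[
\mathcal F(v)=\int_\Omega\big(|\nabla v|^p-\Sigma\cdot\nabla v\big)+\int_{S_v}\big(1-[v]\Sigma\cdot\nu\big)\,d\Ho+\int_\Omega\big(\alpha|v-g|^q-v\dv\Sigma\big).
\]
In $B^j$ the first two terms add up to the functional \eqref{eq:J}, which $u$ minimizes. Outside $\bigcup_jB^j$, the first integrand is pointwise minimal at $\nabla u$. There the second integrand is nonnegative, since $2\Lambda\cdot2\sigma_0=1$, and $u$ has no jump. The third integrand is minimal only where $v=u$. So $\mathcal F(v)>\mathcal F(u)$ unless $v=u$. Truncation at $\pm\Lambda$ does not increase $\mathcal F$, and $|u|<\Lambda$. Hence $u$ is the unique minimizer in $SBV(\Omega)$.

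\textbf{Step 4: the strong problem.} Let $u_n=u$ in $\bigcup_{j\le n}B_{2R_j}(z_j)$ and $u_n=U$ elsewhere. Then $\mathcal F(u_n)\to\mathcal F(u)$. Each $v_j$ is a local minimizer for a Lipschitz exponent, so Theorem \ref{thm:main}(i) gives $\Ho(\overline{S_{u_n}}\setminus S_{u_n})=0$. Thus $\mathcal G(\overline{S_{u_n}},u_n)=\mathcal F(u_n)$. Together with \eqref{eq:sw}, this shows that $\inf\mathcal G=\mathcal F(u)$.

Suppose that $(K,v)$ attains the infimum. After truncating $v$, \eqref{eq:sw} and Step 3 give $v=u$ and $\Ho(S_u\setminus K)=0$. So $K$ meets every $B^j$. Being closed in $\Omega$, it contains $Z$. This is impossible, because $\Ho(K)<\infty$.

\textbf{Step 5: higher dimensions.} For $d>2$ write $x=(x',x'')\in\R^2\times\R^{d-2}$, and extend $p,g,u,u_n$ independently of $x''$. If $v\in SBV(\Omega)$, then by slicing and the coarea formula (see \cite[Sections 2.12 and 3.11]{AFP}) almost every section $v(\cdot,x'')$ is in $SBV((0,1)^2)$, has gradient $\nabla_{x'}v$, and
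\[
\int\Ho(S_{v(\cdot,x'')})\,dx''\le\Hd(S_v).
\]
So $\mathcal F(v)$ is at least the average of the planar energies of its sections, with equality for $u$ and $u_n$. Hence $u$ is again the unique minimizer, and the functions $u_n$ show that $\inf\mathcal G=\mathcal F(u)$. A minimizing set $K$ would meet $B^j\times O$ for every $j$ and every nonempty open $O\subset(0,1)^{d-2}$. It would therefore contain $Z\times(0,1)^{d-2}$, which is impossible.
\end{proof}

\end{document}
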